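# Snake amplification and necklace selection in collapsing ring dark solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ring dark soliton (RDS) launched from the wall of a circular box has been seen to break into two or three vortex dipoles. This number has so far been estimated only from an instability cutoff. Here, we derive it from the two-dimensional Gross–Pitaevskii equation (GPE). We first prove closed-form upper and lower bounds on the snake growth rate, valid at every soliton depth and every unstable wave number. They imply that a collapse amplifies noise by at most $\exp(1.93\,r_{\min}/\xi)$, however far out it starts, where $r_{\min}$ is the bounce radius and $\xi$ the healing length. For a distant start, all high azimuthal modes gain the same factor $\exp(r_{\min}/\xi)$. We then show that generic weak noise turns the bounce into a vortex necklace, without a threshold, and we count its dipoles. For rings launched with depth above $0.46$, the mean count lies between $r_{\min}/2\xi$ and $r_{\min}/\xi$. The growth-rate bounds and the counting rule are exact. The ring gains, and the mean count that follows from them, hold to leading order in $\xi/r_{\min}$.

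---

A dark soliton in two dimensions is subject to a transverse (snake) instability, which can convert it into vortices. On a ring [1], the product is a necklace of vortex dipoles [2]. Tamura, Chen, and Hung observed this process after quenching the wall of a box-trapped superfluid [3]. Their ring shrank, deepened, bounced, and left two or three dipoles. They interpreted the pattern by requiring an unstable azimuthal mode $l$ to satisfy $l\lesssim r_c/w$, with $r_c$ the ring radius and $w$ the soliton width. Such a cutoff tells which modes can grow. It does not tell how much they grow, which one wins, or how a mode number becomes a vortex number.

These questions require the growth rate over the whole unstable band and at all depths, because a collapsing ring sweeps through both. For a straight stripe, Kuznetsov and Turitsyn found the band edge and the long-wave limit [4], and the instability was later established rigorously [5]. Zakharov solved the shallow-soliton problem, which is governed by the Kadomtsev–Petviashvili (KP) equation [6]. Elsewhere the rate is known from expansions [7,8], numerical spectra [9], a variational ansatz [10], and an interpolation formula [11] that is accurate but has no error bound. For curved solitons there are long-wave filament equations [12,13], studies of trapped rings [14], and analyses of the cylindrical KP equation [15,16]. To our knowledge, none of these gives the total gain of a collapsing RDS or the resulting vortex count.

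In this article, we bracket the entire growth curve, integrate it along the collapse, and convert the amplified spectrum into a number of dipoles. All results are analytical.

We measure lengths in units of $\xi$ and speeds in units of the sound speed $v_{\rm s}$. The GPE and its stripe soliton of depth $d=1-v^2$ are

$$
i\partial_t\psi=-\tfrac12\nabla^2\psi+(|\psi|^2-1)\psi,\qquad \psi=iv+\sqrt d\,\tanh\!\big[\sqrt d\,(x-vt)\big]. \tag{1}
$$

A modulation of transverse wave number $k$ is unstable for $0<k<k_c$, where [4]

$$
k_c=\frac{\sqrt3\,d}{\sqrt W},\qquad W=2-d+2\sqrt{1-d+d^2}\in[3,4]. \tag{2}
$$

Our first result is that, for every $0<d\le1$ and $0<k<k_c$, the growth rate $\gamma$ obeys

$$
\boxed{\;\frac{d\,k^2}{3}\Big(1-\frac{k}{k_c}\Big)\;\le\;\gamma^2\;\le\;\frac{d\,k^2}{3}\Big(1-\frac{k^2}{k_c^2}\Big).\;} \tag{3}
$$

The lower bound becomes exact as $d\to0$, with a relative error $O(d)$ that is uniform in $k$. Moreover, $\gamma$ increases with $k$ for $k<k_c/2$ and decreases for $k>k_c/\sqrt2$. These statements are proved in Appendixes A–C. The bracket is wider than the numerical error of the interpolation in Ref. [11], but it is guaranteed, and it can be integrated along a collapse.

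Consider now a large ring in a uniform background, with $R=r_{\min}/\xi\gg1$. It follows the adiabatic law $r_c=R\,d^{-3/2}$ [1]. We write $d=\sin^2\theta$, so that $\theta$ runs from a launch value $\theta_i$ at time $t_i$ to $\pi/2$ at the bounce. Mode $l$ has wave number $k=l/r_c$ and is unstable while

$$
l<l_c=r_ck_c=R\sqrt{\frac{3}{d\,W}}. \tag{4}
$$

The cutoff falls monotonically to $R$ during the collapse. For shallow rings it scales as $r_c^{1/3}$, whereas the estimate $r_c/w$ scales as $r_c^{2/3}$.

Up to a power-law prefactor, mode $l$ is amplified by $e^{G_l}$, with $G_l=\int\gamma\,dt$ (Appendix D). Equation (3) gives

$$
\sqrt3\,l\int_{\theta_i}^{\theta}\Big(1-\frac{l}{l_c}\Big)_+^{1/2}d\theta'\;\le\;G_l\;\le\;\sqrt3\,l\int_{\theta_i}^{\theta}\Big(1-\frac{l^2}{l_c^2}\Big)_+^{1/2}d\theta', \tag{5}
$$

where $(\cdot)_+$ denotes the positive part. A ring launched from farther out is unstable for longer, and to more modes. Its gain nevertheless stays bounded. For every mode and every launch radius, the gain up to the bounce satisfies

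$$
G_l\le\frac{\sqrt3\,\pi}{2\sqrt2}\,R<1.93\,R. \tag{6}
$$

This is the correct scale. For a distant launch ($\theta_i\to0$ at fixed $l/R$),

$$
\max_l G_l\ge3(\sqrt2-1)R>1.24\,R,\qquad G_l\ge R\ \ \text{for } l\ge\frac{\sqrt3}{\pi}R,\qquad \lim_{l/R\to\infty}\frac{G_l}{R}=1 . \tag{7}
$$

The gain spectrum therefore ends in a plateau. A higher mode leaves the unstable band sooner but grows faster while inside it, and the two effects cancel.

The most amplified mode $l_*$ at time $t$ lies in the window

$$
\tfrac12\,l_c(t)\le l_*\le\tfrac1{\sqrt2}\,l_c(t_i), \tag{8}
$$

up to rounding to an integer. While the ring is shallow, it has a closed form. With $q=[r_c(t_i)/r_c(t)]^{1/3}$,

$$
l_*=l_c(t_i)\,\frac{q+1}{q^2+q+1},\qquad G_{l_*}=R\,\frac{q-1}{\sqrt{q^2+q+1}}. \tag{9}
$$

These formulas decide where noise of amplitude $e^{-\Lambda}$ becomes nonlinear. If $\Lambda>1.93R$, it is still small at the bounce. If $\Lambda<R$ and the launch is distant enough, it becomes nonlinear while the ring is shallow. Setting $G_{l_*}=\Lambda$ in Eq. (9) then gives both the radius and the dominant mode.

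We next connect modes to vortices. At the bounce, the field $\psi_0(r,t)$ of a perfect ring vanishes on a circle $r=r_*$ at an instant $t=t_*$. This phase slip is nondegenerate, meaning that

$$
\Delta=\operatorname{Im}(\partial_r\psi_0^*\,\partial_t\psi_0)\neq0
$$

there. For a large ring, $\Delta\simeq1/3R$. A weak perturbation $\delta\,\psi_1$ cannot remove such a slip. It only makes the slip occur at an angle-dependent time (Appendix E),

$$
t_0(\phi)=t_*+\delta\,\tau(\phi)+O(\delta^2),\qquad \tau=-\frac{\operatorname{Im}(\partial_r\psi_0^*\,\psi_1)}{\Delta}\bigg|_{r_*,t_*}. \tag{10}
$$

At time $t$, vortices of alternating charge sit at the solutions of $t_0(\phi)=t$. A dipole is born at each minimum of $t_0$, and neighboring vortices annihilate at each maximum. Thus a necklace needs no threshold amplitude, and its number of dipoles $N$ is the number of minima of $\tau$. A perturbation with $\tau=\cos N\phi$ produces exactly $N$ dipoles, for any $N$. Describing pair creation by a nodal curve in space-time goes back to Nye and Berry [17].

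For weak, rotationally invariant Gaussian noise, let $P_l$ be the variance of the $l$th harmonic of $\tau$. Rice's formula [18] gives

$$
\bar N=\left(\frac{\sum_l l^4P_l}{\sum_l l^2P_l}\right)^{1/2}. \tag{11}
$$

Equations (10) and (11) hold at any $R$. For large $R$ and broadband noise, the sums concentrate on the most amplified modes. If the launch depth exceeds $0.46$, Eq. (8) then yields, to leading order,

$$
\boxed{\;\frac{r_{\min}}{2\xi}\le\bar N\le\frac{r_{\min}}{\xi}.\;} \tag{12}
$$

The lower inequality holds for every launch depth. The estimate $l_{\max}\lesssim r_{\min}/\xi$ of Ref. [3] is thereby replaced by a two-sided law for the vortex count.

For comparison, Ref. [3] reports $\xi\approx1.2\,\mu$m, $r_{\min}\approx3.2\,\mu$m, and $r_c\approx11\,\mu$m at $t_i\approx13$ ms. These values give $R\approx2.7$ and a depth of $0.44$ at $t_i$. Equation (4) gives $l_c\approx3.8$ at that time, compared with $r_c/w\approx6$, so only $l\le3$ can grow afterward. With $v_{\rm s}\approx0.40\,\mu$m/ms, mode $l=3$ stops growing near 38 ms, while $l=2$ is still unstable at the bounce near 52 ms. Equation (5) gives $G_2\ge1.46$, $G_3\le1.17$, and $G_1\le1.42$.

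This agrees with the reported arrest of high modes near 40 ms, the later takeover by $l\le2$, and the restriction to two or three dipoles. The comparison is only indicative, since $R$ is not large and the noise is not weak. In particular, our linear theory does not account for the measured growth at $l=4$–$6$.

In summary, we have proved bounds on the snake growth rate of all gray solitons and a counting rule for the vortices born at a ring's bounce. Together they show that $r_{\min}/\xi$ sets the scale of both the total gain and the necklace order. The ring gains rest on the same adiabatic expansion as the radial law of Ref. [1], and we do not claim a rigorous error bound for that step. Our count refers to dipoles created at the slip. In the weak-noise limit they annihilate again, and their survival under stronger noise is a nonlinear problem that remains open. Larger boxes with tunable launch depth could test Eqs. (7), (9), and (12).

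## Appendix A: Variational principle for the growth rate

By reflection symmetry we take $v\ge0$. Define

$$
X=\sqrt d\,(x-vt),\quad \beta=\frac{v}{\sqrt d},\quad K=\frac{k}{\sqrt d},\quad T=\tanh X,\quad S=\operatorname{sech}^2X,
$$

and the operators $A=\partial_X+2T$ and $H=-\partial_X^2-2S$. Brackets and norms refer to $L^2(dX)$.

We have $AA^\dagger=H+4$. The spectrum of $H$ is $\{-1\}\cup[0,\infty)$, with ground state $\operatorname{sech}X$. We also need

$$
\langle w,Hw\rangle+\langle w,S\rangle^2\ge0. \tag{A1}
$$

In the variable $T$, this reads $\int(1-T^2)w_T^2\,dT\ge2\int w^2dT-(\int w\,dT)^2$. It holds because the lowest nonzero Legendre eigenvalue is 2. In particular, $H\ge0$ on odd functions.

Add $(u+iw)\cos ky$ to the soliton, where $w$ now denotes the imaginary part of the perturbation. With $U=(u,w)$ and $J(u,w)=(w,-u)$, the linearized GPE is $\partial_tU=(d/2)J\mathcal LU$. The self-adjoint operator $\mathcal L$ has the quadratic form

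$$
Q(U)=\|Au+2\beta w\|^2+\langle w,Hw\rangle+a\|u\|^2+c\|w\|^2 \tag{A2}
$$

with $a=c=K^2$. We keep $a>0$ and $c$ independent for later use.

Completing the square in $u$ writes $Q$ as $\langle w,F(H)w\rangle$ plus a positive definite form in the shifted $u$, where

$$
F(h)=h+c+\frac{4\beta^2a}{h+4+a}. \tag{A3}
$$

Assume $\inf_{h\ge0}F>0$, which holds whenever $c>0$. Let $\mathcal E$ be the subspace with $u$ odd and $w$ even, and $\mathcal O$ the one with $u$ even and $w$ odd. Then $Q$ is coercive on $\mathcal O$, and on the part of $\mathcal E$ with $w\perp\operatorname{sech}X$. It has one negative direction if $F(-1)<0$ and none otherwise.

For $a=c=K^2$, the condition $F(-1)<0$ is $K^2<z$, where $z\in(0,1]$ solves

$$
4\beta^2z=(1-z)(3+z). \tag{A4}
$$

This reproduces Eq. (2), with $z=k_c^2/d$.

The operator $\mathcal L$ preserves $\mathcal E$ and $\mathcal O$, while $J$ exchanges them. Eliminating the $\mathcal O$ component from $J\mathcal LU=\Gamma U$ gives

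$$
(\mathcal L_{\mathcal E}+\Gamma^2M)U=0,\qquad M=J^{T}\mathcal L_{\mathcal O}^{-1}J>0 .
$$

Hence $\Gamma^2$ is real. For $s\ge0$, the operator $\mathcal L_{\mathcal E}+sM$ is coercive on a subspace of codimension one. It therefore has at most one nonpositive eigenvalue, which increases strictly with $s$. If $F(-1)<0$, there is thus exactly one unstable eigenvalue. It is real and simple, and it is given by

$$
\Gamma^2=\sup_{U\in\mathcal E}\frac{-Q(U)}{D(U)},\qquad D(U)=\langle U,MU\rangle=\sup_{V\in\mathcal O}\frac{\langle JU,V\rangle^2}{Q(V)}. \tag{A5}
$$

The choice $V=(\operatorname{sech}X,0)$ shows that $\Gamma$ is finite. Principles of this kind are standard for separable Hamiltonian systems [19]. The parity splitting makes one available for a moving soliton.

The physical rate is $\gamma=d\,\Gamma/2$. In terms of

$$
\kappa=\frac k{k_c},\qquad f=\frac{3\gamma^2}{d\,k^2}=\frac{3\Gamma^2}{4K^2},
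$$

Eq. (3) states that $1-\kappa\le f\le1-\kappa^2$.

Our trial functions are built from $e_\alpha=e^{\alpha X}\operatorname{sech}X$ with $|\alpha|<1$, which underlie the KP solution [6]. Direct differentiation gives

$$
Ae_\alpha'=-(1-\alpha^2)e_\alpha,\qquad A^\dagger e_\alpha=2\alpha e_\alpha-3e_\alpha',\qquad He_\alpha=-(1-\alpha^2)e_\alpha-2\alpha e_\alpha'. \tag{A6}
$$

## Appendix B: Convexity and upper bounds

Consider a family of forms $Q_0+\lambda Q_1$ of the type (A2), with $\lambda>0$, $Q_1\ge0$, and $Q_0\ge0$ on $\mathcal O$. Set $\Gamma=0$ where there is no instability. We claim that $\Gamma^2/\lambda$ is convex and nonincreasing in $\lambda$. Indeed,

$$
\lambda D(U)=\sup_{V\in\mathcal O}\big[\,2\langle JU,V\rangle-Q_0(V)/\lambda-Q_1(V)\,\big].
$$

The bracket is jointly concave in $(V,\lambda)$ and nondecreasing in $\lambda$. So $\lambda D$ is positive, concave, and nondecreasing. Both $1/(\lambda D)$ and $[-Q_0(U)-\lambda Q_1(U)]_+$ are then nonnegative, convex, and nonincreasing. Their product has the same properties, and so does its supremum over $U$, which is $\Gamma^2/\lambda$.

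First take $\lambda=K^2$ and $Q_1=\|U\|^2$. Then $f$ is convex in $s=\kappa^2$ and vanishes at $s=1$. The translation mode $V=(S,0)$ has $AS=0$ and $Q(V)=4K^2/3$, so $D(U)\ge3\langle w,S\rangle^2/4K^2$. Equation (A1) gives $-Q(U)\le\langle w,S\rangle^2$. Therefore $f\le1$, and convexity yields

$$
f\le1-\kappa^2 .
$$

Convexity also bounds the one-sided derivatives of $f$, by $f/(1-s)\le-f'(s)\le(1-f)/s$. Since $\gamma^2\propto sf$, we obtain

$$
2f-1\le(sf)'\le f\,\frac{1-2s}{1-s}.
$$

Hence $\gamma$ decreases for $\kappa>1/\sqrt2$. It increases for $\kappa<1/2$, where $f>1/2$ by Appendix C.

For the shallow limit, fix $a=K^2$ and vary $c$. Put $b=2\beta K$, so that $b^2=\kappa^2(1-z)(3+z)<3$, and define

$$
c_0=\frac{b^2}{4+a},\qquad c_1=1-\frac{b^2}{3+a}.
$$

The function $F$ increases on $h\ge0$ and has $F(0)=c+c_0$. The convexity statement therefore applies with $\lambda=c+c_0$ and $Q_1=\|w\|^2$. The instability ends at $c=c_1$, and $c_1>a$ because $k<k_c$.

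At $c=-a/3$ the problem is exactly solvable. By Eq. (A6), $U=(\sqrt{3/a}\,e_{-\alpha}',\,e_{-\alpha})$ is an eigenfunction with

$$
\Gamma^2=\tfrac43a\alpha^2,\qquad \alpha^2=1+\frac a3-\frac b{\sqrt3}.
$$

We also have

$$
(3+a)(c_1+a/3)=\alpha^2(3+a+\sqrt3\,b),\qquad (3+a)(c_1-a)=(1-\kappa^2)(3+\kappa^2z^2).
$$

The first identity shows that $\alpha^2>0$. For small $d$, $\beta$ is large, so $\alpha^2<1$ and $c_0>a/3$. Comparing the value at $c=a$ with the chord from $c=-a/3$ to $c=c_1$ gives

$$
f\le\frac{c_0+a}{c_0-a/3}\;\frac{(1-\kappa^2)(3+\kappa^2z^2)}{3+a+\sqrt3\,b}.
$$

As $d\to0$, the quantities $z$, $a$, and $a/c_0$ are $O(d)$, and $b=\sqrt3\,\kappa\,[1+O(d)]$. Thus $f\le(1-\kappa)[1+O(d)]$, uniformly in $\kappa$.

## Appendix C: Lower bound

Set $m=\alpha^2=1-\kappa$, and let $C=\cosh(\alpha X)\operatorname{sech}X$ and $\Sigma=\sinh(\alpha X)\operatorname{sech}X$. Equation (A6) gives

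$$
AC'=-\kappa C,\qquad A^\dagger\Sigma=2\alpha C-3\Sigma',\qquad H\Sigma=-\kappa\Sigma-2\alpha C'.
$$

Define $j$ by $\kappa\pi\alpha/\sin\pi\alpha=1+jm$. Using $\int\cosh(2\alpha X)S\,dX=2\pi\alpha/\sin\pi\alpha$ and $S''=4S-6S^2$, we find $\langle C,\Sigma'\rangle=\alpha$ and

$$
\begin{aligned}
\kappa\|C\|^2&=2-(1-j)m, & \kappa\|\Sigma\|^2&=(1+j)m,\\
3\|C'\|^2&=2-(3-j)m, & 3\|\Sigma'\|^2&=(3+j)m,\\
\langle C,HC\rangle&=-2-(1+j)m, & \langle\Sigma,H\Sigma\rangle&=(1-j)m .
\end{aligned} \tag{C1}
$$

Euler's product gives $1+jm=\prod_{n\ge2}(1-m/n^2)^{-1}\ge1$, and Eq. (A1) gives $\langle\Sigma,H\Sigma\rangle\ge0$. Hence $0\le j\le1$.

We choose the trial vector

$$
U=(\vartheta C',\,C),\qquad \vartheta=\frac{2\beta(1-\zeta)}{\kappa},\qquad \zeta=\frac{\kappa^2z}{3+z},
$$

for which

$$
Q(U)=(K^2+4\beta^2\zeta^2)\|C\|^2+K^2\vartheta^2\|C'\|^2+\langle C,HC\rangle .
$$

For any real $\eta$ and any $V=(u,w)\in\mathcal O$, the three identities above give

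$$
\begin{aligned}
2\alpha\langle JU,V\rangle={}&(1-\eta)\langle\Sigma,Au+2\beta w\rangle+\vartheta\langle\Sigma,Hw\rangle\\
&+2\beta(\eta-\zeta)\langle\Sigma,w\rangle+\langle2\alpha\eta C+3(1-\eta)\Sigma',u\rangle .
\end{aligned}
$$

Each term pairs with one of the four terms of $Q(V)$, all of which are nonnegative on $\mathcal O$. The Cauchy–Schwarz inequality then gives $4mK^2D(U)\le\mathcal B$, where

$$
\mathcal B=\big[K^2(1-\eta)^2+4\beta^2(\eta-\zeta)^2\big]\|\Sigma\|^2+K^2\vartheta^2\langle\Sigma,H\Sigma\rangle+\|2\alpha\eta C+3(1-\eta)\Sigma'\|^2 .
$$

By Eq. (A5), the desired bound $f\ge m$ follows if $3Q(U)+\mathcal B\le0$ for some $\eta$.

Insert $K^2=\kappa^2z$ and Eqs. (A4) and (C1). The result is $3Q(U)+\mathcal B=\Phi_0-2\eta\Phi_1+\eta^2\Phi_2$, with

$$
\begin{aligned}
\Phi_0&=2\kappa z\Big\{(2j-1)m\Big[1+\frac{\kappa^2(1-z)}{3+z}\Big]+(1-z)\Big[1-2\kappa^2+\kappa^2\,\frac{3+\kappa^2z}{3+z}\Big]\Big\},\\
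\Phi_1&=(1+j)(3+\kappa)\,m,\\
\Phi_2&=\frac{m}{\kappa z}\Big\{(1+j)\big[3+2z-(1-\kappa^2)z^2\big]+(1-j)\kappa z\Big\}.
\end{aligned}
$$

Since $2j-1\le j$ and $3+\kappa^2z\le3+z$,

$$
\Phi_0\le2\kappa zm\Big\{j\Big[1+\frac{\kappa^2(1-z)}3\Big]+(1-z)(1+\kappa)\Big\}\le\frac{\kappa zm}{3(1+z)}\big[2j(6+\kappa^2)+6(1+\kappa)\big].
$$

Also $\Phi_2\le3(1+j)(1+z)m/(\kappa z)$. Taking $\eta=\kappa z(3+\kappa)/[3(1+z)]$, we obtain

$$
\begin{aligned}
3Q(U)+\mathcal B&\le\frac{\kappa zm}{3(1+z)}\big[2j(6+\kappa^2)+6(1+\kappa)-(1+j)(3+\kappa)^2\big]\\
&=-\frac{\kappa zm}{3(1+z)}\big[(1-j)(3+\kappa^2)+6j\kappa\big]\le0 .
\end{aligned}
$$

This proves $f\ge1-\kappa$ and completes the proof of Eq. (3).

## Appendix D: Amplification along the collapse

We expand in $\epsilon=1/R$ at fixed $L=l/R$ and fixed launch depth. Across the soliton core, $l^2/r^2=k^2+O(\epsilon)$ with $k=Ld^{3/2}$. The curvature term $r^{-1}\partial_r$ is $O(\epsilon)$. Apart from a slowly varying overall phase, the ring differs from a stripe by $O(\epsilon)$, and it evolves on the time scale $1/\epsilon$ [1]. Mode $l$ therefore obeys

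$$
\partial_tU=\big[(d/2)J\mathcal L+O(\epsilon)\big]U
$$

with slowly varying coefficients.

By Appendix A, the frozen operator has a single growing mode $U_\gamma$, which is simple and localized at the core. We insert $U=e^{G_l}[B(\epsilon t)U_\gamma+\epsilon U^{(1)}+\cdots]$. The leading order gives $\dot G_l=\gamma$. Solvability at the next order gives a linear equation for $B$ with $O(1)$ coefficients in the slow time, so $B$ changes by an $O(1)$ factor. At the cutoff, $\gamma^2$ vanishes linearly, and the usual Airy layer contributes a power of $\epsilon$. There is no exponential growth beyond it. The logarithm of the amplification is thus $G_l+O(\ln R)$, with $G_l=O(R)$.

From $r_c=R/\sin^3\theta$ and $|\dot r_c|=\cos\theta$, we have $dt=3R\,d\theta/\sin^4\theta$. Hence

$$
\gamma\,dt=\sqrt3\,l\sqrt f\,d\theta,\qquad \kappa=l/l_c, \tag{D1}
$$

which gives Eq. (5).

Equation (A4) yields $d=4z/[(3-z)(1+z)]$, which increases with $z$. It also yields $l_c=R(3-z)(1+z)/(4\sqrt z)$, which decreases with $z$. So $l_c$ falls during the collapse. If $l<l_c(t)/2$, then $\kappa<1/2$ throughout and $G_l$ increases with $l$. If $l>l_c(t_i)/\sqrt2$, then $\kappa>1/\sqrt2$ throughout and $G_l$ decreases until it vanishes. This gives Eq. (8).

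The remaining estimates use $3\le W\le4$, that is,

$$
L\sin\theta\le\kappa\le\tfrac{2}{\sqrt3}L\sin\theta . \tag{D2}
$$

The left inequality gives $G_l\le\sqrt3\,RL\int_0^{\pi/2}(1-L^2\sin^2\theta)_+^{1/2}d\theta$. For $L\le1$, the Cauchy–Schwarz inequality bounds this by

$$
\sqrt3\,R\,\frac\pi2\,L\sqrt{1-L^2/2}\le\frac{\sqrt3\,\pi}{2\sqrt2}R .
$$

For $L>1$, the substitution $y=L\sin\theta$ turns it into $\sqrt3R\int_0^1[(1-y^2)/(1-y^2/L^2)]^{1/2}dy\le\sqrt3R$. This proves Eq. (6).

The right inequality in Eq. (D2) gives $\kappa\le\theta/\theta_l$ with $\theta_l=\sqrt3/(2L)$. Therefore

$$
G_l\ge R\Big[\Big(1-\frac{\theta_i}{\theta_l}\Big)_+^{3/2}-\Big(1-\frac{\theta}{\theta_l}\Big)_+^{3/2}\Big]. \tag{D3}
$$

For $\theta_i\to0$ and $\theta=\pi/2$, the right side equals $R$ whenever $L\ge\sqrt3/\pi$. By Appendix B, Eq. (D3) becomes an equality when the growth occurs at small depth. For large $L$ all growth occurs at $d\le L^{-2}$, so $G_l/R\to1$. At $L=\sqrt3/2$, Eq. (D2) gives

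$$
G_l\ge\tfrac32R\int_0^{\pi/2}\sqrt{1-\sin\theta}\,d\theta=3(\sqrt2-1)R .
$$

These are the three statements in Eq. (7).

The right side of Eq. (D3) has a single maximum in $l$, located where $\theta^2(1-\theta/\theta_l)=\theta_i^2(1-\theta_i/\theta_l)$. Thus $1/\theta_l=(\theta+\theta_i)/(\theta^2+\theta\theta_i+\theta_i^2)$. For a shallow ring, $\theta/\theta_i=q$, and Eq. (9) follows.

For the experimental comparison, the time remaining to the bounce is $R(3\cot\theta+\cot^3\theta)$. The parameters are $\theta_i=0.724$, $l_c(t_i)=3.84$, and $R=2.67$, and mode $l=3$ leaves the band at $\theta=1.083$. The quoted gains follow by replacing each integrand in Eq. (5) by its extreme value.

## Appendix E: Unfolding of the phase slip

Let $\psi=\psi_0+\delta\psi_1+O(\delta^2)$ be a smooth family of GPE solutions, with $\psi_0$ radial. Suppose that $\psi_0(r_*,t_*)=0$ and $\Delta\ne0$ there. The quantity $\Delta$ is the Jacobian of $(\operatorname{Re}\psi_0,\operatorname{Im}\psi_0)$ with respect to $(r,t)$.

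For a large ring, Eq. (1) gives $\partial_r\psi_0\simeq1$ and $\partial_t\psi_0\simeq i\dot v$ at the bounce. The adiabatic law gives $\dot v=d/3r_c$, so $\Delta\simeq1/3R$. Exact examples exist at any radius. Real data equal to $\tanh(r-r_*)$ near $r_*$ at time $t_*$ have $\Delta=1/2r_*$, by the GPE.

The implicit function theorem applies uniformly in $\phi$. For small $\delta$, the zeros of $\psi$ near the slip therefore form one closed curve, $r=r_0(\phi)$ and $t=t_0(\phi)$. At first order,

$$
\partial_r\psi_0\,(r_0-r_*)+\partial_t\psi_0\,(t_0-t_*)+\delta\psi_1=0 .
$$

Multiplying by $\partial_r\psi_0^*$ and taking the imaginary part gives Eq. (10). The expansion may be differentiated in $\phi$.

Differentiating $\psi(r_0(\phi),\phi,t_0(\phi))=0$ gives

$$
\operatorname{Im}(\partial_r\psi^*\,\partial_\phi\psi)=-t_0'(\phi)\,\operatorname{Im}(\partial_r\psi^*\,\partial_t\psi).
$$

The left side is the spatial Jacobian of $\psi$, up to a factor $r$. Each zero with $t_0'\neq0$ is thus a unit vortex of charge $-\operatorname{sgn}(\Delta\,t_0')$, and the charges alternate around the ring. If the critical points of $\tau$ are nondegenerate, $t_0$ has the same number of minima as $\tau$ for small $\delta$. Exactly that many pairs are created.

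To prescribe this number, take $\psi=\psi_0-\delta\,\partial_t\psi_0\cos N\phi$ near the circle at time $t_*$, and evolve backward to obtain the initial data. Then $\tau=\cos N\phi$.

For smooth, rotationally invariant Gaussian noise, $\tau$ is a stationary Gaussian function of $\phi$, and its critical points are almost surely nondegenerate. Rice's formula states that a smooth, centered, stationary Gaussian function $g$ has on average $\pi^{-1}(\langle g'^2\rangle/\langle g^2\rangle)^{1/2}$ zeros per unit length [18]. We apply it to $g=\tau'$ on an interval of length $2\pi$. Half of the zeros are minima of $\tau$, which gives Eq. (11).

Finally, let $R$ be large, with the weak-noise limit taken first. By broadband noise we mean that the seed of each unstable mode, and the spectral moments of the noise, vary at most as powers of $R$. Appendix D then gives $\ln P_l\le2G_l+o(R)$ for all modes.

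A mode with $L<1$ is still growing at the bounce, and it contributes $\tau\simeq-3R\,w(0)$. The value $w(0)$ of the unstable eigenfunction is analytic in $k$. It is nonzero near the cutoff, where $w\to\operatorname{sech}X$, so it vanishes at isolated $k$ at most. Hence $\ln P_l=2G_l+o(R)$ for $L<1$, apart from isolated values.

Equation (11) expresses $\bar N^2$ as an average of $l^2$ with weights $l^2P_l$. Since $G_l$ increases strictly for $L<1/2$, those modes have exponentially small relative weight. This gives the lower inequality in Eq. (12). For launch depth above $0.46$, we have $dW>3/2$ at $t_i$, so $l_c(t_i)/\sqrt2<R$. The entire window (8) then lies in $L<1$, and the modes above it are exponentially suppressed as well. This gives the upper inequality.
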